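\documentclass[oneside,english]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sg}{\mathsf g}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Interacting quantum Ornstein-Uhlenbeck semigroups]{Hypercontractivity for interacting quantum Ornstein-Uhlenbeck semigroups}
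\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add an arbitrary nonnegative convex potential to the generator of a nondegenerate quantum Ornstein-Uhlenbeck semigroup, and prove that the ground state transform is a hypercontractive quantum Markov semigroup. The constants depend neither on the potential nor on the number of modes, and there is no restriction on the temperature. For the standard semigroup at inverse temperature $\beta$ with unit rate, the log-Sobolev constant is at most $\beta/2+7$ for every such potential, while it exceeds $\beta/2$ already without potential. Lipschitz perturbations of convex potentials are also covered. The main ingredient is a criterion of Bakry-\'Emery type which bounds quantum relative entropy by a classical Dirichlet form. As an application, the Hamiltonian semigroup of an interacting quantum field of sinh-Gordon type is shown to be hypercontractive on a factor of type III.
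\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hypercontractivity entered quantum field theory through Nelson's study \cite{N1,N2} of Hamiltonians $H_0+V$, where $H_0$ generates an Ornstein-Uhlenbeck semigroup and $V$ is an interaction. After Gross \cite{G1} recast it as a log-Sobolev inequality, the classical theory went far beyond Gaussian measures. If $V$ is convex, the ground state of $H_0+V$ is more log-concave than that of $H_0$, by Brascamp and Lieb \cite{BL}. The Bakry-\'Emery criterion \cite{BE} then shows that the ground state transform of $H_0+V$ is hypercontractive, uniformly in $V$ and in the dimension. See \cite{G2} for other classes of potentials and for the history.

For bosonic quantum Markov semigroups, most of what is known concerns the Gaussian case. The quantum Ornstein-Uhlenbeck semigroup of \cite{CFL} was shown to be hypercontractive, in the sense of \cite{OZ}, by Carbone and Sasso \cite{CS}. Sun, Xu and Zhang \cite{SXZ} treated the larger one-mode family of Ko and Park \cite{KP} and found the order of the optimal time. The sharp log-Sobolev constant of the standard semigroup is due to Beigi and Rahimi-Keshari \cite{BK} for one mode, and to Beigi and Mehrabi \cite{BM} for several modes. Liu, Wan and Wu \cite{LWW} proved hypercontractivity for all finite-mode Gaussian semigroups with stable drift and a faithful invariant state.

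Outside the Gaussian class, Becker, Rouz\'e and Salzmann \cite{BRS} obtain hypercontractivity for Gibbs samplers of one-mode Hamiltonians which are polynomials in the number operator, and entropy decay for a Bose-Hubbard sampler. For spin systems, size-independent inequalities are derived in \cite{CDL} starting from infinite temperature. We know of no earlier dimension-free hypercontractive estimate for bosonic semigroups which allows arbitrarily strong non-Gaussian interactions at all temperatures. The purpose of this paper is to prove one, namely the quantum counterpart of the Brascamp-Lieb and Bakry-\'Emery theorem above.

We start with the free semigroups. Let $H=L^2(\R^n)$, with position and momentum operators $Q_j$ and $P_j$, and let $S_p$ be its Schatten classes. An operator $\xi\in S_2$ is identified with its kernel $\xi(x,y)\in L^2(\R^{2n})$. Fix $\beta>0$ and write
\[
u=\frac{x+y}{\sqrt2},\qquad v=\frac{x-y}{\sqrt2},\qquad \theta=\tanh(\beta/4).
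\]
Let $\rho_0$ be the state proportional to $e^{-\beta N}$, where $N$ is the number operator. By Mehler's formula, $\psi_0=\rho_0^{1/2}$ has kernel proportional to $\exp(-\theta|u|^2/2-|v|^2/2\theta)$. The free generator on $S_2$ is
\[
\G_0=\sum_{j=1}^n\big(\tau_{1,j}A_{1,j}^*A_{1,j}+\tau_{2,j}A_{2,j}^*A_{2,j}\big),\qquad
A_{1,j}=\frac{\theta u_j+\partial_{u_j}}{\sqrt{2\theta}},\quad A_{2,j}=\frac{v_j+\theta\partial_{v_j}}{\sqrt{2\theta}} .
\]
For $n=1$ this is the generator of \cite{KP,SXZ} written in kernel variables. We assume that for some $\tau,\delta>0$ and all $j$,
\begin{equation}\label{eq:rates}
\tau_{1,j},\tau_{2,j}\ge\tau,\qquad 1-\tanh^2(\beta/2)\,\frac{(\tau_{1,j}+\tau_{2,j})^2}{4\tau_{1,j}\tau_{2,j}}\ge\delta .
\end{equation}
Up to the time scale, the Ko-Park family consists of the pairs of rates for which the last expression is nonnegative, so we exclude only its boundary. The standard semigroup of \cite{CFL} has $\tau_{1,j}=\tau_{2,j}$, and then $\delta=\cosh^{-2}(\beta/2)$ is allowed.

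Now let $V=V_1+V_2$ be a potential on $\R^n$ such that
\begin{equation}\label{eq:V}
V\ge0,\qquad V_1:\R^n\to[0,\infty)\text{ is convex},\qquad V_2\text{ is $L$-Lipschitz}.
\end{equation}
The form sum $\G_0+V(x)+V(y)$ has a simple lowest eigenvalue $E$, with a unit eigenvector $\psi$ whose kernel is strictly positive. Put
\[
\G=\G_0+V(x)+V(y)-E,\qquad \Phi_t=e^{-t\G},\qquad \rho=\psi\psi^*.
\]
Let $\cE$ be the quadratic form of $\G$, equal to $+\infty$ off its domain. The \emph{interacting quantum Ornstein-Uhlenbeck semigroup} is defined on $B(H)$ by
\begin{equation}\label{eq:T}
\rho^{1/4}T_t(X)\rho^{1/4}=\Phi_t(\rho^{1/4}X\rho^{1/4}).
\end{equation}
In operator notation, the generator is
\[
\G\xi=\sum_j\Big(\frac{\tau_{1,j}-\theta^2\tau_{2,j}}{4\theta}[P_j,[P_j,\xi]]+\frac{\tau_{2,j}-\theta^2\tau_{1,j}}{4\theta}[Q_j,[Q_j,\xi]]\Big)+h_V\xi+\xi h_V,
\]
where $h_V=\frac\theta2\sum_j(\tau_{2,j}P_j^2+\tau_{1,j}Q_j^2)+V(Q)+\text{const}$. Thus the Gaussian noise is kept and the harmonic oscillator is replaced by an anharmonic one. The condition $\delta>0$ says that both double commutators are present.

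We use Kosaki's norms \cite{K1} and the relative entropy,
\[
\|X\|_{p,\rho}=\|\rho^{1/2p}X\rho^{1/2p}\|_p,\qquad D(\sigma\|\rho)=\Tr\sigma(\log\sigma-\log\rho).
\]
We can now state the main result.

\begin{thm}\label{thm:main}
Assume \eqref{eq:rates} and \eqref{eq:V}. Put $\ell=2L/(\tau\sqrt\theta)$ and
\[
K=\frac{e^{2\ell^2+8\ell}}{\tau}\Big[2+\Big(1+\frac1{\cosh(\beta/2)}\Big)\Big(1+\log\Big(1+\frac2{\sqrt\delta}\Big)\Big)\Big].
\]
Then $\rho$ is faithful, $\psi=\rho^{1/2}$, and \eqref{eq:T} defines a KMS-symmetric quantum Markov semigroup with invariant state $\rho$. Every state $\sigma$ satisfies
\begin{equation}\label{eq:LSI}
D(\sigma\|\rho)\le K\,\cE(\sigma^{1/2}).
\end{equation}
For all $1<p\le q<\infty$ and $X\in B(H)$,
\begin{equation}\label{eq:HC}
\|T_t(X)\|_{q,\rho}\le\|X\|_{p,\rho}\qquad\text{whenever}\quad t\ge\frac K\pi\log\frac{q-1}{p-1}.
\end{equation}
In particular, if $\tau_{1,j}=\tau_{2,j}$ for all $j$ and $\tau$ is the smallest rate, then the least constant $K_*$ for which \eqref{eq:LSI} holds for all convex $V\ge0$ satisfies, for every $n$,
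\begin{equation}\label{eq:two-sided}
\frac\beta2\coth\frac\beta4\le\tau K_*\le\frac\beta2+7 .
\end{equation}
\end{thm}

No smallness, smoothness or locality is required of $V$, and no upper bound on its Hessian. For instance, let $V(x)=\sum_jU(x_j)+\sum_{i\sim j}W(x_i-x_j)$ be the potential of an anharmonic crystal, with $U,W\ge0$ convex. Then the same constant works for every finite graph and every coupling strength. The Lipschitz part allows all $C^2$ potentials $V\geq0$ whose Hessian is nonnegative outside a ball, such as double wells; see \cite[Section 2]{BP}.

Theorem \ref{thm:main} is deduced from the following criterion, which involves only the state. Let $\cD$ be the algebraic tensor product $C_c^\infty(\R^n)\otimes C_c^\infty(\R^n)$, and write $w=(x,y)$. Positive definiteness of kernels is always meant in the non-strict sense.

\begin{thm}\label{thm:crit}
Let $\rho$ be a state on $B(H)$ such that $\psi=\rho^{1/2}$ has a continuous, strictly positive kernel, and let $d\mu=\psi(x,y)^2dx\,dy$. Let $\Sigma$ be a strictly positive real $2n\times2n$ matrix whose inverse has upper left block $\kappa I_n$. Suppose that for some $\ell\ge0$ and $b>0$:
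\begin{enumerate}
\item[(a)] $-2\log\psi(w)-\frac12|\Sigma^{-1/2}w|^2$ is the sum of a convex function and a function which is $\ell$-Lipschitz for the norm $|\Sigma^{-1/2}w|$;
\item[(b)] the kernel $e^{-b\,x\cdot y}\psi(x,y)$ is positive definite.
\end{enumerate}
Then $\rho$ is faithful. For every $\xi\in\cD$ with $\|\xi\|_2=1$, the function $F(x,y)=\xi(x,y)/\psi(x,y)$ satisfies
\begin{equation}\label{eq:crit}
D(\xi\xi^*\|\rho)\le 2e^{2\ell^2+8\ell}\int\Big(|\Sigma^{1/2}\nabla F|^2+\frac{1+\log(1+\kappa/b)}{\kappa}\,|\nabla_xF|^2\Big)d\mu .
\end{equation}
\end{thm}

For $\ell=0$, condition (a) is the Bakry-\'Emery condition for $\mu$. It bounds the classical entropy of $|F|^2$, but that entropy does not control $D(\xi\xi^*\|\rho)$. Indeed, (a) holds for a pure Gaussian state $\rho$, relative to which all other states have infinite entropy. Condition (b) is a quantitative form of faithfulness. It is stable under tensor products and under multiplication by $e^{-V(x)-V(y)}$, which is why the constants are uniform.

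This uniformity allows us to take $n=\infty$. Let $\M$ be the infinite tensor product of copies of $B(L^2(\R))$ with respect to the one-mode state $\rho_0$. It is the Powers factor of type $\mathrm{III}_\lambda$ with $\lambda=e^{-\beta}$. Dividing kernels by $\psi_0$ identifies its standard Hilbert space $L_2(\M)$ with $L^2(\gamma)$, where $\gamma=\bigotimes_j\psi_0(x_j,y_j)^2dx_jdy_j$.

\begin{corollary}\label{cor:III}
Let an infinite sequence of rates satisfy \eqref{eq:rates}. Let $V$ be the limit in $L^1(\gamma)$ of convex functions $V^{(n)}(x_1,\dots,x_n)\ge0$. Then the Feynman-Kac semigroup of $\G_0+V(x)+V(y)$ has a unique ground state, which defines a faithful normal state on $\M$. The ground state transform is a KMS-symmetric quantum Markov semigroup on $\M$, and it satisfies \eqref{eq:HC} with $\ell=0$.
\end{corollary}

The corollary covers a local relativistic interaction of sinh-Gordon type, uniformly in the volume and the coupling constant; see Remark \ref{rem:sinh}.

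Three limitations should be noted. The state $\rho$ is defined by a ground state, as in Nelson's setting, and we make no claim about the Gibbs state of $h_V$. The boundary case $\delta=0$ is not treated. Finally, \eqref{eq:two-sided} is asymptotically exact as $\beta\to\infty$, but the coefficient in \eqref{eq:HC} is not optimal: for $n=1$, $V=0$ and large $q$, the bound of \cite{SXZ} is better.

The proof uses several ideas from other work. Lemma \ref{lem:second} rests on the monotonicity of Rayleigh quotients along the heat flow, found by Klartag and Putterman \cite{KPu} and used for a lower bound of this kind by Klartag and Lehec \cite{KL}. A related refinement for strongly log-concave measures appears in \cite{GR}. The step from \eqref{eq:LSI} to \eqref{eq:HC} is Gross's argument combined with the $L_p$-regularity inequality which Wang \cite{W} proved in finite dimensions. Our verification of (b) is a form of reflection positivity \cite{FILS}.

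Section \ref{sec:prelim} collects these standard tools. Section \ref{sec:key} contains two lemmas, which bound the same classical conditional expectation from above and from below. They are combined with the quantum Stein lemma in Section \ref{sec:crit} to prove Theorem \ref{thm:crit}. Theorem \ref{thm:main} and Corollary \ref{cor:III} are proved in Sections \ref{sec:main} and \ref{sec:III}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical inequalities}
We write $\Ent_\nu(f)=\int f\log(f/\int f d\nu)\,d\nu$. A probability measure on $\R^d$ is said to be \emph{of class} $(\alpha,\ell)$ if it is a finite product of measures with densities $e^{-U-f}$, where $U(x)-\alpha|x|^2/2$ is finite and convex and $f$ is $\ell$-Lipschitz. Throughout,
\[
\Theta=e^{\ell^2+4\ell}.
\]
The next lemma follows from \cite[Theorems 1.3 and 1.4]{BP} and the Gaussian log-Sobolev inequality, since both conclusions pass to products. For $\ell=0$ it goes back to \cite{BE,BL}.

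\begin{lemma}\label{lem:classical}
Let $\nu$ be of class $(\alpha,\ell)$ with $\alpha>0$.
\begin{enumerate}
\item[(i)] With $C=\alpha^{-1}\exp(\ell^2/\alpha+4\ell/\sqrt\alpha)$, every Lipschitz function $F$ satisfies
\[
\Ent_\nu(|F|^2)\le2C\int|\nabla F|^2d\nu,\qquad \operatorname{Var}_\nu(F)\le C\int|\nabla F|^2d\nu .
\]
\item[(ii)] If $\alpha=1$, the density $p_t$ of the convolution of $\nu$ with $N(0,tI)$ satisfies $-\nabla^2\log p_t\ge k(t)I$, where
\[
k(t)=\frac1{1+t}-\frac{2\ell}{\sqrt t\,(1+t)^{3/2}}-\frac{\ell^2}{(1+t)^2}.
\]
\end{enumerate}
\end{lemma}

The last two terms of $k$ have integrals $4\ell$ and $\ell^2$ over $(0,\infty)$. Hence
\begin{equation}\label{eq:intk}
\int_0^tk(s)\,ds\ge\log(1+t)-\log\Theta .
\end{equation}

\subsection{Relative entropy}
Relative entropy is jointly lower semicontinuous for the norm topology on normal states, and it is finite only if the first support is contained in the second \cite{OP}. We also need the direct part of the quantum Stein lemma \cite{HP}.

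\begin{lemma}\label{lem:stein}
On a finite-dimensional Hilbert space, let $\sigma$ be a state, let $\rho'$ be positive and invertible, and let $R<D(\sigma\|\rho')$. Then there are projections $e_k$ such that $\Tr(\sigma^{\otimes k}e_k)\to1$ and $\Tr(\rho'^{\otimes k}e_k)\le e^{-kR}$ for all large $k$.
\end{lemma}

\subsection{From the log-Sobolev inequality to hypercontractivity}
In this subsection $\rho$ is any faithful state on $B(H)$. Let $(\Phi_t)$ be a strongly continuous semigroup of self-adjoint, completely positive contractions of $S_2$ fixing $\rho^{1/2}$, with quadratic form $\cE$. By \cite{GL,C}, formula \eqref{eq:T} defines a weak* continuous semigroup of normal unital completely positive maps. It is KMS-symmetric, which means that $\Tr(\rho^{1/2}Y\rho^{1/2}T_t(X))$ is symmetric in $X$ and $Y$. Each $T_t$ is a contraction for all the norms $\|\cdot\|_{p,\rho}$; see \cite[Section 5]{HJX}.

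In finite dimensions the following statement is contained in \cite[Corollary 1.2]{W}. We include a proof because our generators are unbounded.

\begin{proposition}\label{prop:gross}
If \eqref{eq:LSI} holds for all states with some $K>0$, then \eqref{eq:HC} holds with the same $K$.
\end{proposition}

\begin{proof}
For $0<s<1$, let $T_h^{[s]}$ be the contraction of $S_{1/s}$ which sends $\rho^{s/2}X\rho^{s/2}$ to $\rho^{s/2}T_h(X)\rho^{s/2}$. We first prove Wang's inequality: for every state $\sigma$,
\begin{equation}\label{eq:reg}
1-\Tr\big(\sigma^{1-s}T_h^{[s]}(\sigma^s)\big)\ge\sin(\pi s)\big(1-\langle\sigma^{1/2},\Phi_h\sigma^{1/2}\rangle\big).
\end{equation}
The map $\sigma\mapsto\sigma^s$ is continuous from the states to $S_{1/s}$. So we may assume that $\sigma$ is supported on the span of finitely many eigenvectors of $\rho$. Then $X(z)=\rho^{-z/2}\sigma^z\rho^{-z/2}$ is entire, where powers of $\sigma$ are taken on its support. The function
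\[
f(z)=\Tr\big(\rho^{1/2}X(1-z)\rho^{1/2}T_h(X(z))\big)
\]
satisfies $f(1-z)=f(z)$ by KMS symmetry. Since $\|X(z)\|_{1/\Re z,\rho}=1$, H\"older's inequality gives $|f|\le1$ on the strip $0<\Re z<1$. The variable $\zeta=\tan(\frac\pi2(z-\frac12))$ maps this strip onto the unit disc, and $f$ is an analytic function of $\zeta^2$. Harnack's inequality for $1-\Re f$ now yields, at $z=s$,
\[
1-f(s)\ge\frac{1-\zeta^2}{1+\zeta^2}\,(1-f(1/2))=\sin(\pi s)(1-f(1/2)),
\]
which is \eqref{eq:reg}.

Next let $X\ge0$ be nonzero, and assume that $X_t=T_t(X)$ is $C^1$ in operator norm. Let $s(t)$ solve $\dot s=-\sin(\pi s)/K$ with $s(0)=1/p$. We show that the continuous function $g(t)=\|X_t\|_{1/s(t),\rho}$ is nonincreasing.

Fix $t>0$, write $s=s(t)$, and normalize so that $g(t)=1$. Then $\rho^{s/2}X_t\rho^{s/2}=\sigma^s$ for a state $\sigma$. Divide \eqref{eq:reg} by $h$ and let $h\downarrow0$. With $D=D(\sigma\|\rho)$, we get
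\begin{equation}\label{eq:J}
J:=-\Tr\big(\sigma^{1-s}\rho^{s/2}\dot X_t\rho^{s/2}\big)\ge\sin(\pi s)\,\cE(\sigma^{1/2})\ge\frac{\sin(\pi s)}K D .
\end{equation}
In particular $D$ is finite. Write $s(t-h)=s+\e$, so that $\e=h\sin(\pi s)/K+o(h)$. For bounded $Y$, the function $r\mapsto\Tr(\sigma^{1-r}\rho^{r/2}Y\rho^{r/2})$ is continuous on $(0,1)$ and bounded by $\|Y\|$. Testing against $\sigma^{1-s-\e}$ therefore gives
\[
g(t-h)\ge\Tr\big(\sigma^{1-s-\e}\rho^{\e/2}\sigma^s\rho^{\e/2}\big)+hJ+o(h).
\]
Let $\lambda_a$ be the nonzero eigenvalues of $\sigma$, with unit eigenvectors $\varphi_a$. Expanded in these vectors, the last trace is a double sum of nonnegative terms. Keeping the diagonal terms and using Jensen's inequality twice, we see that it is at least
\[
\sum_a\lambda_a^{1-\e}\langle\varphi_a,\rho^{\e/2}\varphi_a\rangle^2
\ge\sum_a\lambda_a\,e^{-\e(\log\lambda_a-\langle\varphi_a,(\log\rho)\varphi_a\rangle)}\ge e^{-\e D}.
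\]
By \eqref{eq:J}, $g(t-h)\ge g(t)+o(h)$. The upper left Dini derivative of $g$ is thus nonpositive everywhere, and $g$ is nonincreasing. Since $\sin(\pi s)\ge\pi s(1-s)$, the function $s(t)$ reaches $1/q$ no later than $\frac K\pi\log\frac{q-1}{p-1}$. Together with the contractivity of $T_t$, this proves \eqref{eq:HC} for our $X$.

An arbitrary $X\ge0$ is a weak* limit of averages $\int\chi(r)T_r(X)dr$, where $\chi\in C_c^\infty(0,\infty)$ is a probability density. These averages have smooth orbits and no larger $\|\cdot\|_{p,\rho}$-norm. As $\|\cdot\|_{q,\rho}$ is weak* lower semicontinuous, \eqref{eq:HC} holds for all $X\ge0$.

For general $X$ we argue as in \cite{A}. By density, assume that $X$ has finitely many nonzero entries in an eigenbasis of $\rho$. The polar decomposition of $\rho^{1/2p}X\rho^{1/2p}$ gives $X',X''\ge0$ with the same $\|\cdot\|_{p,\rho}$-norm as $X$ and with $\left(\begin{smallmatrix}X'&X\\X^*&X''\end{smallmatrix}\right)\ge0$. Complete positivity implies $\|T_tX\|_{q,\rho}^2\le\|T_tX'\|_{q,\rho}\|T_tX''\|_{q,\rho}$, and \eqref{eq:HC} follows.
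\end{proof}

\section{Two key lemmas}\label{sec:key}

In this section $\sg$ is a standard Gaussian vector, independent of the other random variables.

\subsection{First key lemma}
Condition (b) allows a noncommutative norm to be bounded from below by a classical one.

\begin{lemma}\label{lem:first}
Suppose that $\psi=\rho^{1/2}$ has a continuous, strictly positive kernel satisfying {\rm(b)}. Let $(\sX,\sY)$ have law $\mu$, and put $\sZ=\sX+\sY+b^{-1/2}\sg$. Then for every $\xi\in S_2$, with $F(x,y)=\xi(x,y)/\psi(x,y)$,
\[
\big\|\E[F(\sX,\sY)\mid\sZ,\sY]\big\|_{L^{4/3}}\le\|\rho^{1/4}\xi\|_{4/3}.
\]
\end{lemma}

\begin{proof}
The kernel $\psi$ is real, hence symmetric. The conditional density of $\sZ$ is
\[
k_z(x,y)=(b/2\pi)^{n/2}e^{-b|z-x-y|^2/2}=c_z(x)c_z(y)e^{-b\,x\cdot y}
\]
for a positive function $c_z$. By (b), the kernel $k_z(x,y)\psi(x,y)$ is positive definite for each $z$. Given a bounded measurable function $G$ on $\R^n\times\R^n$, define $B,M\in S_2$ by
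\begin{align*}
B(x,y)&=\psi(x,y)\int G(z,x)\,k_z(x,y)\,dz,\\
M(x,y)&=\psi(x,y)\int G(z,x)\overline{G(z,y)}\,k_z(x,y)\,dz .
\end{align*}
For $f_1,f_2\in C_c(\R^n)$, put $h_z=\overline{G(z,\cdot)}f_1+f_2$. Then
\[
\langle f_1,Mf_1\rangle+2\Re\langle f_1,Bf_2\rangle+\langle f_2,\psi f_2\rangle
=\iiint\overline{h_z(x)}\,k_z(x,y)\psi(x,y)\,h_z(y)\,dx\,dy\,dz\ge0 .
\]
Thus $\left(\begin{smallmatrix}M&B\\B^*&\psi\end{smallmatrix}\right)\ge0$. Consequently $B=M^{1/2}C\rho^{1/4}$ for some contraction $C$.

The pairs $(\sZ,\sX)$ and $(\sZ,\sY)$ have the same law. Therefore
\[
\|M^{1/2}\|_4^4=\|M\|_2^2=\E\Big|\E\big[G(\sZ,\sX)\overline{G(\sZ,\sY)}\,\big|\,\sX,\sY\big]\Big|^2\le\E|G(\sZ,\sY)|^4 .
\]
On the other hand,
\[
\E\big[G(\sZ,\sY)F(\sX,\sY)\big]=\iint B(y,x)\xi(x,y)\,dx\,dy=\Tr\big(M^{1/2}C\rho^{1/4}\xi\big).
\]
By H\"older's inequality, the modulus of this number is at most $\|G(\sZ,\sY)\|_{L^4}\|\rho^{1/4}\xi\|_{4/3}$. Taking the supremum over $G$ proves the lemma.
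\end{proof}

\subsection{Second key lemma}
The next estimate says that a function of small energy cannot be erased by Gaussian noise.

\begin{lemma}\label{lem:second}
Let $\sX$ have a law of class $(1,\ell)$, and let $F$ be a bounded Lipschitz complex function. Put $m=\E|F(\sX)|^2$ and $d=\E|\nabla F(\sX)|^2$, and assume $m>0$. Then for all $t>0$,
\[
\E\big|\E[F(\sX)\mid\sX+\sqrt t\,\sg]\big|^{4/3}\ge m^{2/3}\exp\Big(-\frac{c_t\,d}{3m}\Big),\qquad c_t=2\Theta^2\big(1+\log(1+t)\big).
\]
\end{lemma}

\begin{proof}
Let $p_t=e^{-U_t}$ be the density of $\sX+\sqrt t\,\sg$, and let $\nu_{t,z}$ be the law of $\sX$ given $\sX+\sqrt t\,\sg=z$. Put $F_t(z)=\int F\,d\nu_{t,z}$ and
\[
I(t)=\int|F_t|^2p_t,\qquad J(t)=\int|\nabla F_t|^2p_t,\qquad R(t)=\frac{J(t)}{I(t)} .
\]
Here $I(t)>0$, because Gaussian convolution is injective.

The measure $\nu_{t,z}$ is of class $(1+1/t,\ell)$. By Lemma \ref{lem:classical}(i), it satisfies a Poincar\'e inequality with a constant $C(t)$ independent of $z$, and $C(t)/t\to1$ as $t\downarrow0$. In particular its centered moments are bounded in $z$. The spatial derivatives of $F_t$, and those of $U_t$ of order at least two, are expressed by cumulants of $\nu_{t,z}$. They are therefore bounded, locally uniformly in $t>0$. Since $p_t$ has Gaussian decay, the differentiations and integrations by parts below are justified.

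We have $\nabla F_t(z)=t^{-1}\Cov_{\nu_{t,z}}(F,x)$. The Cauchy-Schwarz and Poincar\'e inequalities give
\[
J(t)\le(C(t)/t)^2d,\qquad 0\le m-I(t)\le C(t)d .
\]
Hence $\limsup_{t\downarrow0}R(t)\le d/m$.

Both $p_t$ and $F_tp_t$ solve the heat equation. So $\partial_tF_t=\Box F_t$, where $\Box=\frac12\Delta-\nabla U_t\cdot\nabla$, and $\frac d{dt}\int f_tp_t=\int(\partial_tf_t-\Box f_t)p_t$. Applying this to $f_t=|F_t|^2$ and $f_t=|\nabla F_t|^2$, we obtain the identities of \cite{KPu}:
\[
I'=-J,\qquad J'=-\int\big(|\nabla^2F_t|^2+2\langle\nabla F_t,\nabla^2U_t\nabla F_t\rangle\big)p_t .
\]
Let $\mathcal L=\Delta-\nabla U_t\cdot\nabla$. Then $J=-\int\overline{F_t}\,(\mathcal LF_t)\,p_t$. Bochner's formula and the Cauchy-Schwarz inequality give
\[
\int\big(|\nabla^2F_t|^2+\langle\nabla F_t,\nabla^2U_t\nabla F_t\rangle\big)p_t=\int|\mathcal LF_t|^2p_t\ge\frac{J^2}I .
\]
By Lemma \ref{lem:classical}(ii), $J'\le-J^2/I-kJ$, that is, $R'\le-kR$. From \eqref{eq:intk} we conclude that
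\begin{equation}\label{eq:R}
R(t)\le\frac{\Theta}{1+t}\,\frac dm,\qquad \log\frac m{I(t)}=\int_0^tR(s)\,ds\le\Theta\log(1+t)\,\frac dm .
\end{equation}

Log-Sobolev constants are subadditive under convolution. So the probability density $\omega=|F_t|^2/I(t)$ with respect to $p_t$ satisfies
\[
\Ent_{p_t}(\omega)\le2(\Theta+t)R(t)\le2\Theta^2\,\frac dm .
\]
Finally, Jensen's inequality for the measure $\omega p_t$ gives
\[
\int|F_t|^{4/3}p_t=I(t)^{2/3}\int\omega^{-1/3}\,\omega p_t\ge I(t)^{2/3}\exp\big(-\tfrac13\Ent_{p_t}(\omega)\big).
\]
Inserting the entropy bound and \eqref{eq:R} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

The dilation $x\mapsto\sqrt\kappa\,x$ is implemented by a unitary of $H$, and it replaces $(\kappa,b)$ by $(1,b/\kappa)$. We therefore assume that $\kappa=1$.

Let $\cQ(\xi)$ denote the right-hand side of \eqref{eq:crit}, regarded as a quadratic form on $\cD$. Let $\cQ_k$ be the corresponding form on $\cD^{\otimes k}$ for the state $\rho_k=\rho^{\otimes k}$ and the matrix $\Sigma^{\oplus k}$, with the same $b$ and $\ell$. It is the sum of $k$ copies of $\cQ$, one acting on each tensor factor.

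\subsection{A logarithmic Nash inequality}

\begin{proposition}\label{prop:nash}
For every $k\ge1$ and every $\xi\in\cD^{\otimes k}$ with $\|\xi\|_2=1$,
\[
\|\rho_k^{1/4}\xi\|_{4/3}\ge\exp\big(-\tfrac14\cQ_k(\xi)\big).
\]
\end{proposition}

\begin{proof}
The kernel $\psi^{\otimes k}$ satisfies (b) with the same $b$. Let $(\sX,\sY)$ have law $\mu^{\otimes k}$, and write $\Sigma$ also for $\Sigma^{\oplus k}$. By (a), the law of $\Sigma^{-1/2}(\sX,\sY)$ is of class $(1,\ell)$. Since $\kappa=1$, so is the law of $\sX$ given $\sY=y$, for every $y$. Condition (a) also shows that $\psi$ is locally Lipschitz. Hence $F=\xi/\psi^{\otimes k}$ is Lipschitz with compact support.

Put $m(y)=\E[|F|^2\mid\sY=y]$ and $d(y)=\E[|\nabla_xF|^2\mid\sY=y]$, so that $\E\,m(\sY)=1$. Given $\sY=y$, observing $\sZ$ is the same as observing $\sX+b^{-1/2}\sg$. We apply Lemma \ref{lem:first}, then Lemma \ref{lem:second} with $t=1/b$ for each $y$, and then Jensen's inequality with the weight $m(\sY)$:
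\begin{align*}
\|\rho_k^{1/4}\xi\|_{4/3}^{4/3}
&\ge\E\Big[m(\sY)\exp\Big(-\frac13\log m(\sY)-\frac{c_{1/b}\,d(\sY)}{3m(\sY)}\Big);\ m(\sY)>0\Big]\\
&\ge\exp\Big(-\frac13\E\big[m(\sY)\log m(\sY)\big]-\frac{c_{1/b}}3\,\E|\nabla_xF|^2\Big).
\end{align*}
By convexity and Lemma \ref{lem:classical}(i),
\[
\E\big[m(\sY)\log m(\sY)\big]\le\Ent_{\mu^{\otimes k}}(|F|^2)\le2\Theta\,\E|\Sigma^{1/2}\nabla F|^2 .
\]
As $\Theta\le\Theta^2$, we obtain $\|\rho_k^{1/4}\xi\|_{4/3}^{4/3}\ge\exp(-\cQ_k(\xi)/3)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
Classically, an inequality of Nash type is upgraded by truncating functions \cite{BCLS}. The form $\cQ$ need not behave well under truncation of operators, so we use tensor powers and Stein's lemma instead. For other entropy inequalities obtained from Stein's lemma, see \cite{BS}.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Fix a unit vector $\xi\in\cD$, and put $\sigma=\xi\xi^*$. Choose a finite-dimensional subspace $H'\subset C_c^\infty(\R^n)$ with $\xi\in B(H')$, and let $\rho'$ be the compression of $\rho$ to $H'$. Proposition \ref{prop:nash}, applied to operators of rank one, shows that $\rho^{1/4}f\ne0$ for all nonzero $f\in H'$. Hence $\rho'$ is invertible.

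Let $R<D(\sigma\|\rho')$. Take projections $e_k$ on $H'^{\otimes k}$ from Lemma \ref{lem:stein}, and put $\eta_k=e_k\xi^{\otimes k}$. Then
\[
\|\eta_k-\xi^{\otimes k}\|_2^2=1-\Tr(\sigma^{\otimes k}e_k)\longrightarrow0 .
\]
The form $\cQ$ is bounded on the finite-dimensional space $B(H')\subset\cD$. Therefore the forms $k^{-1}\cQ_k$ are bounded on $B(H')^{\otimes k}$ for the Hilbert-Schmidt norm, uniformly in $k$. This space contains both $\eta_k$ and $\xi^{\otimes k}$, and $\cQ_k(\xi^{\otimes k})=k\cQ(\xi)$. It follows that
\begin{equation}\label{eq:energy}
\frac{\cQ_k(\eta_k)}{k\|\eta_k\|_2^2}\longrightarrow\cQ(\xi).
\end{equation}
Since $\eta_k=e_k\eta_k$ and $(e_k\rho_k^{1/2}e_k)^2\le e_k\rho_ke_k$, H\"older's inequality gives
\[
\|\rho_k^{1/4}\eta_k\|_{4/3}\le\|\rho_k^{1/4}e_k\|_4\,\|\eta_k\|_2\le\big(\Tr\rho_ke_k\big)^{1/4}\|\eta_k\|_2\le e^{-kR/4}\|\eta_k\|_2 .
\]
Comparing this with Proposition \ref{prop:nash} and using \eqref{eq:energy}, we get $R\le\cQ(\xi)$. Thus $D(\sigma\|\rho')\le\cQ(\xi)$.

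Now let $H'$ increase along a sequence with dense union. Then $\rho'\to\rho$ in $S_1$, and lower semicontinuity gives \eqref{eq:crit}. In particular, the pure state of any unit vector $f\in C_c^\infty(\R^n)$ has finite entropy relative to $\rho$. All such $f$ therefore lie in the support of $\rho$, and $\rho$ is faithful.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The ground state}
In the coordinates $(u_j,v_j)$, define the diagonal matrices
\[
\Sigma=\bigoplus_j\operatorname{diag}\Big(\frac1{2\theta},\frac\theta2\Big),\qquad
\Gamma=\bigoplus_j\operatorname{diag}\Big(\frac{\tau_{1,j}}{2\theta},\frac{\tau_{2,j}\theta}2\Big).
\]
Then $\psi_0(w)^2$ is the centered Gaussian density with covariance $\Sigma$, and $\Gamma\ge\tau\Sigma$. In the coordinates $(x,y)$, the upper left block of $\Sigma^{-1}$ is $\kappa I_n$ with $\kappa=\theta+\theta^{-1}=2\coth(\beta/2)$. Put
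\[
b=\tfrac12\kappa\sqrt\delta .
\]
With $r_j=\tau_{1,j}/\tau_{2,j}$, the second condition in \eqref{eq:rates} becomes
\begin{equation}\label{eq:b}
4b^2\le\theta^2+\theta^{-2}-r_j-r_j^{-1}.
\end{equation}

In the variable $\Gamma^{-1/2}w$, the operator $\G$ is a Schr\"odinger operator whose potential is locally Lipschitz and tends to infinity. We use the following standard facts about such operators; see \cite{RS}. The ground state $\psi$ is unique, strictly positive and of class $C^2$. The space $\cD$ is a form core. For $\xi\in\cD$ and $F=\xi/\psi$,
\begin{equation}\label{eq:form}
\cE(\xi)=\int|\Gamma^{1/2}\nabla F|^2d\mu\ge\tau\int|\Sigma^{1/2}\nabla F|^2d\mu .
\end{equation}
Moreover, in the strong operator topology,
\begin{equation}\label{eq:trotter}
\Phi_t=e^{tE}\lim_{m\to\infty}\big(e^{-t\G_0/m}e^{-t(V(x)+V(y))/m}\big)^m,\qquad \lim_{t\to\infty}\Phi_t=\langle\psi,\cdot\rangle\psi .
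\end{equation}

\begin{lemma}\label{lem:a}
The ground state $\psi$ satisfies {\rm(a)} with $\ell=2L/(\tau\sqrt\theta)$.
\end{lemma}

\begin{proof}
Let $\psi_1$ be the ground state for the convex potential $V_1$. We first follow \cite{BL}. Conjugation by the function $\psi_0$ turns $e^{-t\G_0}$ into a classical Ornstein-Uhlenbeck semigroup, which preserves log-concavity by Pr\'ekopa's theorem. Multiplication by $e^{-t(V_1(x)+V_1(y))}$ preserves it too. Applying \eqref{eq:trotter} for $V_1$ to the vector $\psi_0$, we see that $\psi_1/\psi_0$ is log-concave. Hence $U=-2\log\psi_1$ satisfies $\nabla^2U\ge\Sigma^{-1}$.

The diffusion associated with $\psi_1$ is $dW_t=-\Gamma\nabla U(W_t)\,dt+\sqrt{2\Gamma}\,dB_t$. It does not explode, because $U$ is convex. Let $\Delta_t$ be the difference of two solutions driven by the same Brownian motion, and put $r=|\Gamma^{-1/2}\Delta|$ and $s=|\Sigma^{-1/2}\Delta|$. Then $s\ge\sqrt\tau\,r$ and $r\dot r\le-s^2$. So $\dot r\le-\sqrt\tau\,s$, and
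\begin{equation}\label{eq:coupling}
\int_0^\infty s(t)\,dt\le\frac{r(0)}{\sqrt\tau}\le\frac{s(0)}\tau .
\end{equation}
The function $\widetilde V_2(w)=V_2(x)+V_2(y)$ is $L\theta^{-1/2}$-Lipschitz for the norm $|\Sigma^{-1/2}w|$, since $\Sigma\le(2\theta)^{-1}I$. By the Feynman-Kac formula, $(\Phi_t\psi_1)/\psi_1$ is a constant multiple of
\[
w\longmapsto\E_w\exp\Big(-\int_0^t\widetilde V_2(W_{t'})\,dt'\Big).
\]
By \eqref{eq:coupling}, the logarithm of this function is $\ell/2$-Lipschitz for the same norm. Letting $t\to\infty$, we find that $-2\log(\psi/\psi_1)$ is $\ell$-Lipschitz. This proves (a).
\end{proof}

\begin{lemma}\label{lem:b}
The maps $\Phi_t$ are completely positive. The ground state $\psi$ is a positive operator and satisfies {\rm(b)}.
\end{lemma}

\begin{proof}
Let $\cC$ be the set of $\xi\in S_2$ such that $\widetilde\xi=e^{b|v|^2}\xi$ is positive definite, in the sense that
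\[
\iint\overline{f(x)}\,\widetilde\xi(x,y)f(y)\,dx\,dy\ge0\qquad\text{for all }f\in C_c(\R^n).
\]
Since $|v|^2=\frac12|x|^2+\frac12|y|^2-x\cdot y$, condition (b) says that $\psi\in\cC$. The cone $\cC$ is closed in $S_2$ and invariant under multiplication by $e^{-t(V(x)+V(y))}$. It contains $\psi_0$, because the coefficient of $x\cdot y$ in $\log\psi_0$ is $(\theta^{-1}-\theta)/2$, which is at least $b$ by \eqref{eq:b}. In view of \eqref{eq:trotter}, it remains to show that $e^{-t\G_0}$ preserves $\cC$.

Let $\mathcal K(x,y;x',y')$ be the integral kernel of $e^{-t\G_0}$. We claim that
\[
\widetilde{\mathcal K}=e^{b|v|^2}\,\mathcal K\,e^{-b|v'|^2}
\]
is positive definite as a kernel in the two variables $(x,x')$ and $(y,y')$. It is a product over the modes, so we may take $n=1$. With $t_i=\tanh(\tau_it/2)$, Mehler's formula reads
\[
\log\mathcal K=\text{const}-\frac\theta4\Big(t_1(u+u')^2+\frac{(u-u')^2}{t_1}\Big)-\frac1{4\theta}\Big(t_2(v+v')^2+\frac{(v-v')^2}{t_2}\Big).
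\]
Put $x_\pm=x\pm x'$ and $y_\pm=y\pm y'$. Expanding the squares, we find for a real function $\phi$ that
\[
\log\widetilde{\mathcal K}=\phi(x,x')+\phi(y,y')+\frac14\begin{pmatrix}x_+&x_-\end{pmatrix}
\begin{pmatrix}t_2/\theta-\theta t_1&-2b\\-2b&1/(\theta t_2)-\theta/t_1\end{pmatrix}
\begin{pmatrix}y_+\\y_-\end{pmatrix}.
\]
The function $\tanh$ is increasing and concave on $[0,\infty)$, so $t_1/t_2$ lies between $1$ and $\tau_1/\tau_2$. By \eqref{eq:b}, it lies in $(\theta^2,\theta^{-2})$. The diagonal entries of the matrix are therefore positive. Its determinant is
\[
\theta^2+\theta^{-2}-\frac{t_1}{t_2}-\frac{t_2}{t_1}-4b^2\ge0,
\]
again by \eqref{eq:b}. The exponential of a positive semidefinite bilinear form is a positive definite kernel, and the claim follows.

Now let $\xi\in\cC$ and $f\in C_c(\R^n)$. By the claim, the continuous kernel
\[
\mathcal K_f(x',y')=\iint\overline{f(x)}\,\widetilde{\mathcal K}(x,y;x',y')f(y)\,dx\,dy
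\]
is positive definite. The pointwise product $\mathcal K_f\widetilde\xi=\xi\cdot e^{-t\G_0}(e^{b|v|^2}\bar f\otimes f)$ is integrable. For any ball $B\subset\R^n$, its integral over $B\times B$ is the trace of a product of two positive Hilbert-Schmidt operators on $L^2(B)$. Letting $B$ increase to $\R^n$, we obtain
\[
\iint\overline{f(x)}\,e^{b|v|^2}(e^{-t\G_0}\xi)(x,y)f(y)\,dx\,dy=\iint\mathcal K_f\,\widetilde\xi\ge0 .
\]
Thus $\cC$ is invariant, and $\psi\in\cC$.

The kernel $e^{-b|v|^2}$ is positive definite, so $\psi=e^{-b|v|^2}\widetilde\psi$ is a positive operator by the Schur product theorem. Finally, the argument above remains valid with $b$ replaced by $0$ and with matrix-valued kernels $\xi$. It shows that $e^{-t\G_0}$ is completely positive. By \eqref{eq:trotter}, so is $\Phi_t$.
\end{proof}

\subsection{Upper bound}
By Lemmas \ref{lem:a} and \ref{lem:b}, we have $\psi=\rho^{1/2}$, and Theorem \ref{thm:crit} applies with $\kappa/b=2/\sqrt\delta$. In particular $\rho$ is faithful. As recalled in Section \ref{sec:prelim}, formula \eqref{eq:T} then defines a KMS-symmetric quantum Markov semigroup.

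Let $\xi\in\cD$ be a self-adjoint unit vector. Then $F(y,x)=\overline{F(x,y)}$, and $\mu$ is symmetric in $x$ and $y$. Since $\Sigma\ge\frac\theta2I$,
\[
\frac2\kappa\int|\nabla_xF|^2d\mu=\frac1\kappa\int|\nabla F|^2d\mu\le\frac2{1+\theta^2}\int|\Sigma^{1/2}\nabla F|^2d\mu .
\]
Note that $2/(1+\theta^2)=1+1/\cosh(\beta/2)$. So \eqref{eq:crit} and \eqref{eq:form} give $D(\xi\xi^*\|\rho)\le K\cE(\xi)$.

The adjoint is an isometry for the form norm. Hence, if $\cE(\sigma^{1/2})<\infty$, then $\sigma^{1/2}$ is a limit in that norm of self-adjoint unit vectors $\xi_m\in\cD$. We have $\xi_m\xi_m^*\to\sigma$ in $S_1$, and lower semicontinuity proves \eqref{eq:LSI}. Proposition \ref{prop:gross} now gives \eqref{eq:HC}.

For the upper bound in \eqref{eq:two-sided}, take $\ell=0$ and $\delta=\cosh^{-2}s$, where $s=\beta/2$. We have $1+\log(1+2\cosh s)\le s+2.1$ and $s/\cosh s\le s/(1+s^2/2)\le0.8$. Therefore
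\[
\tau K\le2+\Big(1+\frac1{\cosh s}\Big)(s+2.1)\le s+7 .
\]

\subsection{Lower bound}
Take $V=0$, and choose a mode $j$ with $\tau_{1,j}=\tau$. Let $\sigma$ be the translate of $\rho_0$ by $a\ne0$ in the coordinate $x_j$. It has the same entropy as $\rho_0$, and its mean particle number is larger by $a^2/2$. Thus $D(\sigma\|\rho_0)=\beta a^2/2$.

The kernel of $\sigma^{1/2}$ is $\psi_0$ translated by $\sqrt2\,a$ in $u_j$. So $A_{1,j}\sigma^{1/2}=\sqrt\theta\,a\,\sigma^{1/2}$, and the other operators $A_{i,j'}$ annihilate $\sigma^{1/2}$. This gives $\cE(\sigma^{1/2})=\tau\theta a^2$, and hence $\tau K_*\ge\beta/(2\theta)$. This is the Gaussian constant of \cite{BK}. Theorem \ref{thm:main} is proved. \qed

\begin{rem}
For $\ell=0$, the coefficient of the logarithm in \eqref{eq:crit} cannot be lowered. Take $n=1$ and $\rho=\rho_0$, so that $\kappa/b=2\cosh(\beta/2)$ is allowed. By approximation we may take $F=e^{ix}$. The left-hand side of \eqref{eq:crit} is then $\beta/2$, and the right-hand side is $\beta/2+O(1)$ as $\beta\to\infty$.
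\end{rem}

\section{Proof of Corollary \ref{cor:III}}\label{sec:III}

On $L^2(\gamma)$, the operator $\G_0$ generates a stationary Ornstein-Uhlenbeck process $W_t=(x(t),y(t))$ with independent modes. The Feynman-Kac semigroup in the corollary is
\[
\Psi_tf=\E\Big[f(W_t)\exp\Big(-\int_0^t\big(V(x(s))+V(y(s))\big)ds\Big)\,\Big|\,W_0\Big].
\]
Since $0\le V\in L^1(\gamma)$, it is a strongly continuous semigroup of self-adjoint contractions. We use Haagerup's spaces $L_p(\M)$ with their trace $\operatorname{tr}$. For the state given by a unit vector $h\in L_2(\M)_+$, the norm in \eqref{eq:HC} is $\|h^{1/p}Xh^{1/p}\|_p$, where the powers are those of the operator $h$.

\begin{proof}[Proof of Corollary \ref{cor:III}]
Let $\Psi^{(n)}_t$ be the semigroup defined by $V^{(n)}$. The time integrals of the potentials converge in $L^1$, so $\Psi^{(n)}_t\to\Psi_t$ strongly by dominated convergence. The semigroup $\Psi_t^{(n)}$ is the tensor product of an interacting $n$-mode semigroup with the free semigroup of the remaining modes. It is completely positive, and its ground state $h_n$ belongs to $L_2(\M)_+$. Its ground energy satisfies $0\le E_n\le2\|V^{(n)}\|_{L^1(\gamma)}$.

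By \eqref{eq:form} and Lemmas \ref{lem:a} and \ref{lem:classical}(i), the spectral gap is at least $\tau$. Writing $\Pi_n$ for the projection onto $h_n$, we have
\begin{equation}\label{eq:gap}
\big\|e^{tE_n}\Psi^{(n)}_t-\Pi_n\big\|\le e^{-\tau t}.
\end{equation}
Pass to a subsequence along which $E_n$ converges to some $E$. By \eqref{eq:gap}, the projections $\Pi_n$ converge strongly. Regard $h_n$ as a positive function in $L^2(\gamma)$. The Gaussian log-Sobolev inequality gives $\Ent_\gamma(|h_n|^2)\le2E_n/\tau$, so $\int h_n\,d\gamma\ge e^{-E_n/\tau}$ by Jensen's inequality. Since $\Pi_n1=(\int h_nd\gamma)h_n$ converges, $h_n$ converges to a unit vector $h\in L_2(\M)_+$.

The bound \eqref{eq:gap} persists in the limit. Thus $h$ is the unique ground state of $\Psi_t$, and $\Phi_t=e^{tE}\Psi_t$ is a completely positive contraction fixing $h$.

To prove faithfulness, let $f\in C_c^\infty(\R)$ be a unit vector with projection $e_f$. Consider the product state $e_f\otimes\rho_0\otimes\rho_0\otimes\cdots$. Its vector in $L^2(\gamma)$ is a bounded function with finite free energy. Its energy for the potential $V^{(n)}$ is therefore bounded in $n$. By \eqref{eq:LSI} and lower semicontinuity, it has finite entropy relative to the state of $h$. Hence the support of $h$ dominates $e_f\otimes1$ for all such $f$, and so it equals $1$. By \cite{GL,C}, the relation
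\[
h^{1/2}T_t(X)h^{1/2}=\Phi_t(h^{1/2}Xh^{1/2})
\]
defines a KMS-symmetric quantum Markov semigroup on $\M$.

Let $t$ be as in \eqref{eq:HC}, let $q'$ be conjugate to $q$, and let $X,Y\in\M$ act on finitely many modes. Theorem \ref{thm:main} and H\"older's inequality give
\[
\Big|\operatorname{tr}\Big(h_n^{1/2}Yh_n^{1/2}\,e^{tE_n}\Psi^{(n)}_t\big(h_n^{1/2}Xh_n^{1/2}\big)\Big)\Big|
\le\big\|h_n^{1/p}Xh_n^{1/p}\big\|_p\,\big\|h_n^{1/q'}Yh_n^{1/q'}\big\|_{q'} .
\]
For $0<s\le1$, the map $h\mapsto h^s$ is continuous from $L_2(\M)_+$ to $L_{2/s}(\M)$; see \cite{K2}. So the inequality holds with $h$ and $\Phi_t$ in place of $h_n$ and $e^{tE_n}\Psi^{(n)}_t$. By Kaplansky's density theorem it extends to all $X,Y\in\M$. Taking the supremum over $Y$ proves \eqref{eq:HC}.
\end{proof}

\begin{rem}\label{rem:sinh}
Let $\mathbb T$ be a circle of any length, and fix a mass $m>0$. Let $(f_j)$ be the real trigonometric basis of $L^2(\mathbb T)$, with $(m^2-\partial^2)f_j=\omega_j^2f_j$, and take $\tau_{1,j}=\tau_{2,j}=\omega_j$. Then $\G_0$ is the Hamiltonian of two free scalar fields of mass $m$ on $\mathbb T$. For $g>0$ and real $\alpha$, put
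\[
\varphi_n(r)=\sum_{j\le n}\omega_j^{-1/2}x_jf_j(r),\qquad
V^{(n)}=g\int_{\mathbb T}\cosh(\alpha\varphi_n(r))\,e^{-\alpha^2\E_\gamma[\varphi_n(r)^2]/2}\,dr .
\]
These are the cutoff Wick-ordered interactions of H\o egh-Krohn \cite{HK}. They are convex and nonnegative, and they form a martingale. The limiting covariance of $\varphi_n$ is
\[
C(r,r')=\frac{\coth(\beta/2)}{2\pi}\log\frac1{\operatorname{dist}(r,r')}+O(1),
\]
and $\|V^{(n)}\|^2_{L^2(\gamma)}\le g^2\iint\cosh(\alpha^2C)$. Hence $V^{(n)}$ converges in $L^2(\gamma)$ when $\alpha^2\coth(\beta/2)<2\pi$. By Corollary \ref{cor:III}, the Hamiltonian semigroup of this interacting field is hypercontractive on the type III factor $\M$. One may take $K=(\beta/2+7)/m$, whatever the value of $g$ and the length of $\mathbb T$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} K. Audenaert, \emph{A note on the $p\to q$ norms of 2-positive maps}, Linear Algebra Appl. 430 (2009).

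\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44 (1995).

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985.

\bibitem{BRS} S. Becker, C. Rouz\'e and R. Salzmann, \emph{Hypercontractivity and entropy decay for infinite-dimensional quantum Gibbs samplers}, arXiv:2610.06764.

\bibitem{BM} S. Beigi and H. Mehrabi, \emph{From qubit tensorization to Gaussian optimizers in bosonic systems}, arXiv:2610.28902.

\bibitem{BK} S. Beigi and S. Rahimi-Keshari, \emph{A meta logarithmic-Sobolev inequality for phase-covariant Gaussian quantum channels}, Ann. Henri Poincar\'e (2025).

\bibitem{BS} I. Bjelakovi\'c and R. Siegmund-Schultze, \emph{Quantum Stein's lemma revisited, inequalities for quantum entropies, and a concavity theorem of Lieb}, arXiv:quant-ph/0307170.

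\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).

\bibitem{BP} G. Brigati and F. Pedrotti, \emph{Heat flow, log-concavity, and Lipschitz transport maps}, arXiv:2404.15205.

\bibitem{CS} R. Carbone and E. Sasso, \emph{Hypercontractivity for a quantum Ornstein-Uhlenbeck semigroup}, Probab. Theory Related Fields 140 (2008).

\bibitem{CDL} H. Chen, Z. Ding and J. Lu, \emph{Size-independent logarithmic Sobolev inequalities for quantum Gibbs samplers}, arXiv:2610.31571.

\bibitem{C} F. Cipriani, \emph{Dirichlet forms and Markovian semigroups on standard forms of von Neumann algebras}, J. Funct. Anal. 147 (1997).

\bibitem{CFL} F. Cipriani, F. Fagnola and J. M. Lindsay, \emph{Spectral analysis and Feller property for quantum Ornstein-Uhlenbeck semigroups}, Comm. Math. Phys. 210 (2000).

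\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, \emph{Phase transitions and reflection positivity. I}, Comm. Math. Phys. 62 (1978).

\bibitem{GR} \emph{Gaussian-rate polynomial approximation for strongly log-concave measures}, preprint, arXiv:2612.44755.

\bibitem{GL} S. Goldstein and J. M. Lindsay, \emph{KMS-symmetric Markov semigroups}, Math. Z. 219 (1995).

\bibitem{G1} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975).

\bibitem{G2} L. Gross, \emph{Invariance of intrinsic hypercontractivity under perturbation of Schr\"odinger operators}, arXiv:2412.20282.

\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{HP} F. Hiai and D. Petz, \emph{The proper formula for relative entropy and its asymptotics in quantum probability}, Comm. Math. Phys. 143 (1991).

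\bibitem{HK} R. H\o egh-Krohn, \emph{A general class of quantum fields without cut-offs in two space-time dimensions}, Comm. Math. Phys. 21 (1971).

\bibitem{KL} B. Klartag and J. Lehec, \emph{Bourgain's slicing problem and KLS isoperimetry up to polylog}, Geom. Funct. Anal. 32 (2022).

\bibitem{KPu} B. Klartag and E. Putterman, \emph{Spectral monotonicity under Gaussian convolution}, arXiv:2107.09496.

\bibitem{KP} C. K. Ko and Y. M. Park, \emph{Construction of a family of quantum Ornstein-Uhlenbeck semigroups}, J. Math. Phys. 45 (2004).

\bibitem{K1} H. Kosaki, \emph{Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces}, J. Funct. Anal. 56 (1984).

\bibitem{K2} H. Kosaki, \emph{Applications of uniform convexity of noncommutative $L^p$-spaces}, Trans. Amer. Math. Soc. 283 (1984).

\bibitem{LWW} Z. Liu, J. Wan and J. Wu, \emph{Entropy contraction and hypercontractivity for Gaussian quantum Markov semigroups}, arXiv:2610.06201.

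\bibitem{N1} E. Nelson, \emph{A quartic interaction in two dimensions}, Mathematical Theory of Elementary Particles, MIT Press, 1966.

\bibitem{N2} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12 (1973).

\bibitem{OP} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{OZ} R. Olkiewicz and B. Zegarlinski, \emph{Hypercontractivity in noncommutative $L_p$ spaces}, J. Funct. Anal. 161 (1999).

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, vols. I, II and IV, Academic Press.

\bibitem{SXZ} L. Sun, Z. Xu and H. Zhang, \emph{Hypercontractivity for a family of quantum Ornstein-Uhlenbeck semigroups}, arXiv:2602.16329.

\bibitem{W} L. Wang, \emph{Sharp $L_p$-regularity for quantum Markov semigroups}, arXiv:2611.21411.

\end{thebibliography}

\end{document}
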